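\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Quenching of Arbitrarily Large Flames]{Quenching of Arbitrarily
Large Flames by Bounded Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how fast an incompressible flow in $\bbR^n$ must be in order to
extinguish a flame of size $L$, in the standard
reaction-diffusion-advection model of combustion. Earlier quenching
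results require speeds that grow at least linearly in $L$. We show that
for reactions with an ignition temperature no growth is needed. For
$n\ge 3$ there is one smooth, bounded, steady flow which, at a fixed
finite amplitude, quenches \emph{every} compactly supported initial
datum. For $n=2$ a time-dependent flow does the same. Without ignition
temperature cutoff this is impossible, because large flames then survive
in every bounded incompressible flow. For Arrhenius reactions we prove
that the least speed which quenches a flame of size $L$ is of exact order
$\log L$.
\end{abstract}

\maketitle

\section{Introduction} \label{S1}

We consider the equation
\begin{equation} \label{1.1}
T_t+u\cdot\nabla T=\Delta T+f(T),\qquad T(0,x)=T_0(x)\in[0,1],
\end{equation}
in $\bbR^n$, $n\ge2$, for the temperature $T\in[0,1]$ of a stirred
combustible gas. By a \emph{flow} we mean a smooth bounded vector field
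$u(t,x)$ that is divergence-free in $x$. By a \emph{reaction} we mean a
Lipschitz function $f:[0,1]\to[0,\infty)$ with $f(0)=f(1)=0$, extended by
zero to $(1,\infty)$. The solution \emph{quenches} if
$\|T(t,\cdot)\|_\infty\to0$ as $t\to\infty$. Our subject is the least
speed that is needed to quench a flame of size $L$,
\[
A_*(L)\equiv\inf\big\{\|u\|_\infty : u\text{ is a flow for which
the solution with }T_0=\chi_{B(0,L)}\text{ quenches}\big\}.
\]

Most of the literature treats reactions with an \emph{ignition
temperature} $\theta>0$, that is, with $f=0$ on $[0,\theta]$. In a fluid
at rest small flames then die out and large ones spread, as Kanel'
\cite{Kanel} showed. Roquejoffre \cite{Roq} and Xin \cite{Xin} proved that
large flames also spread in any fixed shear or periodic flow in a
cylinder. Constantin-Kiselev-Ryzhik \cite{CKR} asked which flows can quench
a given flame when their amplitude is increased, and how the amplitude
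must depend on $L$. They found that for suitable shear flows an amplitude
proportional to $L$ suffices, and Kiselev-Zlato\v s \cite{KZ} determined
which shear flows are quenching. For cellular flows with small cells,
Fannjiang-Kiselev-Ryzhik \cite{FKR} obtained the amplitude $L^4\log L$,
which Zlato\v s \cite{Z3} lowered to $L^4$. Quenching by more general flows
is studied in \cite{CKRZ,IXZ,Z2}. In \cite{Z1}, Zlato\v s removed the
ignition temperature cutoff. He showed that the qualitative picture for
shear and periodic flows in cylinders persists if $f(T)\le cT^p$ with
$p>3$, and hence for the Arrhenius law $f(T)\approx e^{-c/T}$.

In all these results the amplitude is chosen after the flame. The proofs
compare $T$ with the solution $\Phi$ of
\begin{equation} \label{1.2}
\Phi_t+u\cdot\nabla\Phi=\Delta\Phi,
\end{equation}
and need $\Phi$ to become small within the reaction time. During this time
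a flow with $\|u\|_\infty\ll L$ leaves $\Phi$ close to $1$ at the center
of the flame, so that approach cannot go below $\|u\|_\infty\sim L$. Our
first theorem shows that the amplitude can in fact be chosen \emph{before}
the flame.

\begin{theorem} \label{T.1.1}
There are $C<\infty$ and a smooth bounded $v:\bbR\times\bbR^2\to\bbR^2$,
divergence-free in its last two variables, with the following property.
Let $\theta\in(0,1)$, let $f\not\equiv0$ be a reaction vanishing on
$[0,\theta]$, and let
\[
A\ge C\theta^{-1}\|f\|_\infty^{1/2}.
\]
Then every solution of \eqref{1.1} with compactly supported $T_0$ quenches
when
\begin{enumerate}
\item[(i)] $n\ge3$ and $u$ is the steady flow
$A\,(1,v(x_1,x_2,x_3),0,\dots,0)$, or
\item[(ii)] $n\ge2$ and $u$ is the flow $A\,(v(At,x_1,x_2),0,\dots,0)$.
\end{enumerate}
\end{theorem}

{\it Remarks.} 1. The bound on $A$ is optimal up to a constant. Indeed, fix
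$\nu>0$, and let $f$ be positive on $(\theta,1)$, with $f(T)\le T$ and
$f\ge\nu$ on $[\frac12,\frac34]$. If $\theta$ is small, then
Theorem~\ref{T.3.2} with $\del=4\theta$ and scaling show that for the
reaction $Mf$, large flames survive in all flows with
$\|u\|_\infty\le c(n,\nu)\sqrt M/\theta$.
\smallskip

2. The field $v$ serves all reactions at once, and its derivatives are not
uniformly bounded. For given $f$ and $A$, the proof also gives a flow with
bounded derivatives of all orders.
\smallskip

3. Quenching regardless of the size of the datum was found by
Constantin-Roquejoffre-Ryzhik-Vladimirova \cite{CRRV} in a one-dimensional
Burgers-Boussinesq model. The velocity there is compressible and depends on
$T$. In \eqref{1.1} the total heat $\int T\,dx$ can never decrease.
\smallskip

Our second theorem shows that for this question, unlike for those in
\cite{Z1}, the cutoff is decisive. It also finds the order of $A_*$ in the
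Arrhenius case.

\begin{theorem} \label{T.1.2}
Let $n\ge2$ and $\theta\in[0,1)$, and let $f$ be a reaction with $f=0$ on
$[0,\theta]$ and $f>0$ on $(\theta,1)$. Let $c_1,c_2>0$.
\begin{enumerate}
\item[(i)] If $\theta>0$, then $A_*$ is bounded. If $\theta=0$, then
$A_*(L)\to\infty$ as $L\to\infty$.
\item[(ii)] If $e^{-c_1/T}\le f(T)\le e^{-c_2/T}$ for small $T>0$, then
there are $c,C>0$ such that for all large $L$,
\[
c\log L\le A_*(L)\le C\log L .
\]
\item[(iii)] If $p>4$ and $c_1T^p\le f(T)\le c_2T^p$ for small $T>0$, then
there are $c,C>0$ such that $L^c\le A_*(L)\le CL^{2/(p-4)}$ for all large
$L$.
\end{enumerate}
When $n\ge3$, the upper bounds are achieved by steady flows.
\end{theorem}

{\it Remarks.} 1. The lower bounds hold for all time-dependent flows. No
periodicity, bound on derivatives, or bound on a stream function is
assumed. Theorem~\ref{T.3.2} shows moreover that the volume of a surviving
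flame grows like $t^n$.
\smallskip

2. We do not determine the exponent in (iii), nor whether a steady flow in
$\bbR^2$ can quench all flames.
\smallskip

The flows in Theorem~\ref{T.1.1} do not stir the interior of the flame.
They erode it from outside. Large blocks of cold fluid are brought from far
away, cut repeatedly into quarters, and delivered in small pieces to every
part of a plane. The plane then acts as a cold wall, and two such walls
close in on the flame. Only cold and lukewarm fluid is exposed to the many
scales of the flow, and when there is an ignition temperature this fluid
does not react.

Branching flows were used to optimize heat transport between plates by
Doering-Tobasco \cite{DT} and, in three dimensions, by Kumar \cite{Kum}.
These are the closest constructions that we know. They control the mean
heat flux, whereas we need a pointwise bound on the temperature, since one
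hot spot could restart the fire. As in Iyer-Van \cite{IV}, we get such a
bound by viewing the escape of a diffusing particle as a sequence of
trials. Rearrangements of dyadic squares are familiar from the work of
Depauw \cite{Dep} and Bressan \cite{Bre}.

The lower bounds start from an observation of
Constantin-Kiselev-Oberman-Ryzhik \cite{CKOR}: reaction and dissipation
cannot both be small near a flame surface. We weigh the resulting gain
against the heat that the flow can carry away, on all length scales at
once. The tool for this is a minimization problem of
Barozzi-Gonzalez-Tamanini \cite{BGT}.

Section~\ref{S2} contains the construction of the cold wall and a lemma on
sets of finite perimeter. In Section~\ref{S3} we prove a general extinction
theorem and a general survival theorem, and deduce Theorems~\ref{T.1.1} and
\ref{T.1.2} from them.

\section{Lemmas on cooling and on perimeters} \label{S2}

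Below, $\ell$ is a large absolute constant, whose size is determined in the
proofs of Lemmas~\ref{L.2.1} and \ref{L.2.3}. We first describe the supply
of cold fluid backward in time, so that pieces are assembled rather than
cut. The backward time is $\sigma$, and the wall is the receding line
$x_2=-\sigma$. From every part of the wall we construct a widening tube
that never returns to it, and inside of which the fluid moves rigidly.

\begin{lemma} \label{L.2.1}
Let $b\in\bbR^2$ with $|b|\le2$. There is a smooth
$w:\bbR\times\bbR^2\to\bbR^2$, divergence-free in $x$, such that
$w(\sigma,x)=b$ when $x_2+\sigma\le\ell-2$, and the following holds. For
each $(\sigma_0,y_0)\in\ell\bbZ^2$ there is a smooth curve
$\gamma:[\sigma_0+1,\infty)\to\bbR^2$ with $|\gamma'|\le2$ and
$|\gamma(\sigma_0+\ell)-(y_0,-\sigma_0)|\le2\ell$, such that for
$\sigma=\sigma_0+\tau$ and $\tau\ge1$,
\begin{gather}
\int_{\sigma_0+1}^{\sigma}|\gamma''|\le C\log(2+\tau), \label{2.1}\\
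w(\sigma,x)=\gamma'(\sigma)\ \text{ and }\ x_2+\sigma\ge\ell
\quad\text{whenever}\quad|x-\gamma(\sigma)|\le\tfrac14(\ell+\tau)^{3/4}.
\label{2.2}
\end{gather}
The constant $C$ is absolute, and $w$ and each of its derivatives are
bounded independently of $b$ and $\ell$.
\end{lemma}

\begin{proof}
Let $\ell_j\equiv2^j\ell$ for $j\ge0$. A \emph{cell of level $j$} is a
square $Q=[p,p+\ell_j]\times[q,q+\ell_j]$ with $p,q\in\ell_j\bbZ$. Put
$\sigma_Q\equiv\ell_j-q$, and call $Q$ \emph{active} during
$[\sigma_Q,\sigma_{Q'})$, where $Q'$ is the cell of level $j+1$ that
contains $Q$. This period has length $\ell_j$ or $2\ell_j$. Nested cells
are never active together, so at each time the active cells have disjoint
interiors. They all lie in $\{x_2+\sigma\ge\ell\}$.

Let $r_{-1}\equiv0$ and $r_j\equiv2r_{j-1}+\ell_j^{3/4}$. Then
$r_j/\ell_j=\sum_{i\le j}\ell_i^{-1/4}\le\frac1{16}$ if $\ell$ is large. The
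\emph{pieces} of a cell $Q$ of level $j\ge1$ are the four squares of
half-side $r_j$ that are concentric with its four subcells. We define a
field $w_Q$, for the active period of $Q$, which translates them into one
square of half-side $2r_j$ concentric with $Q$.

Take the center of $Q$ as the origin and $\ell_j/4$ as the unit of length
and time. Then the pieces have centers $(\pm1,\pm1)$ and half-side
$r\le\frac14$. Starting at time $\sigma_Q$, apply each of the shear flows
\[
(r\sgn x_2,\,0),\qquad(0,\,\beta(x_1)),\qquad(\sgn x_2,\,0)
\]
in turn for unit time, and then let $w_Q\equiv0$. Here $\beta$ takes the
values $1+r$, $r-1$, $1-r$, $-1-r$ on $(-\infty,-1)$, $(-1,0)$, $(0,1)$,
$(1,\infty)$, respectively. The first shear moves the centers to
$(\pm1+r,1)$ and $(\pm1-r,-1)$, so that there is one piece over each of
these four intervals. After the second shear the pieces form the rectangles
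$[-1-2r,-1+2r]\times[0,2r]$ and $[1-2r,1+2r]\times[-2r,0]$. The third shear
joins these into $[-2r,2r]^2$. At all times $w_Q$ is constant on the
interior of each piece, $|w_Q|\le2$, and the pieces stay in
$[-\frac32,\frac32]^2$. For cells of level $0$ we let $w_Q\equiv0$.

Return to the original units. Write $w_Q-b=\nabla^\perp\psi_Q$, where
$\psi_Q$ vanishes at the center of $Q$ and has Lipschitz constant at most
$4$. Let $\zeta_Q\in C_c^\infty(\operatorname{int}Q)$ take values in
$[0,1]$, equal $1$ on the concentric square of side $\frac34\ell_j$, and
satisfy $|\nabla\zeta_Q|\le C/\ell_j$. Then
\[
w^0(\sigma,\cdot)\equiv b+\sum_{Q\text{ active at time }\sigma}
\nabla^\perp\big(\zeta_Q\psi_Q(\sigma,\cdot)\big)
\]
is divergence-free and bounded by an absolute constant, and it equals $b$
when $x_2+\sigma<\ell$. Let $w\equiv w^0*\eta$, where $\eta\ge0$ is a fixed
mollifier supported in the unit ball of $\bbR\times\bbR^2$.

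Given $(\sigma_0,y_0)$, let
$Q_0\equiv[y_0,y_0+\ell]\times[\ell-\sigma_0,2\ell-\sigma_0]$, so that
$\sigma_{Q_0}=\sigma_0$, and let $Q_j\supseteq Q_0$ be the cell of level
$j$. Let $\Gamma(\sigma)$ rest at the center of $Q_0$ while $Q_0$ is
active. While $Q_j$ is active, let it move with the piece of $Q_j$ that
contains it. This makes sense by induction. When $Q_j$ becomes active,
$\Gamma$ lies in the square of half-side $2r_{j-1}$ concentric with
$Q_{j-1}$. It is therefore in a piece of $Q_j$, at distance at least
$\ell_j^{3/4}$ from the boundary of that piece.

If $Q_j$ is active at time $\sigma=\sigma_0+\tau$, then
$\ell_j\le\ell+\tau\le4\ell_j$. Hence the ball of radius
$\frac13(\ell+\tau)^{3/4}$ centered at $\Gamma(\sigma)$ lies in
$\{x_2+\sigma\ge\ell\}$, and $w^0=\Gamma'(\sigma)$ on it. The curve
$\Gamma$ is piecewise linear, with speed at most $2$ and at most four
corners per level. Its convolution $\gamma$ with $\int\eta(\cdot,x)\,dx$
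satisfies $|\gamma-\Gamma|\le2$, and so has all the stated properties if
$\ell$ is large.
\end{proof}

We now place two such walls at $z=\pm(R-\eps s)$, with the fluid between
them at rest. The variable $s$ will be either time or a space coordinate.

\begin{definition} \label{D.2.2}
For $0<\eps\le\frac1{20}$ and $R\ge1$, take $w$ from Lemma~\ref{L.2.1} with
$b\equiv(0,-1-\eps)$, and let
\begin{align*}
v^+(s,y,z)&\equiv b-w\big(-s,\,y,\,z-R+(1+\eps)s\big),\\
v^-(s,y,z)&\equiv\big(v^+_1(s,y,-z),\,-v^+_2(s,y,-z)\big).
\end{align*}
Let $V_{\eps,R}\equiv v^++v^-$, and let $C_0\ge1$ be an absolute constant
with $|V_{\eps,R}|\le C_0$. An \emph{$(\eps,R)$-sweep} is a smooth
$v:\bbR^3\to\bbR^2$, divergence-free in $(y,z)$, such that $|v|\le C_0$
everywhere and $v=V_{\eps,R}$ for $0\le s\le(R+2)/\eps$.
\end{definition}

Put $d\equiv R-\eps s-|z|$. Since $v^+=0$ when $z-R+\eps s\le\ell-2$, every
sweep satisfies
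\begin{equation} \label{2.3}
v=0\ \text{ on }\{s\ge0,\ d\ge-2\},\qquad
v=v^+\ \text{ on }\{0\le s\le(R+2)/\eps,\ z\ge0\}.
\end{equation}
The next lemma says that a unit heat source along the walls produces a
bounded temperature, however large $R$ is.

\begin{lemma} \label{L.2.3}
Let $v$ be an $(\eps,R)$-sweep, $a\in[\frac14,\frac12]$,
$\kappa\in\{0,1\}$, and
\[
\calA\equiv a\partial_s+av\cdot\nabla_{y,z}-\kappa\partial_s^2-\Delta_{y,z}.
\]
Then there is a function $h$ on $\{s>0\}$ with
$\calA h\ge\chi_{\{|d|\le1\}}$ and $0\le h\le C_h$, where $C_h$ is an
absolute constant.
\end{lemma}

\begin{proof}
Let $q\equiv\min\{1,(2-|d|)_+\}$. Consider the diffusion generated by
$-\calA$,
\[
dS=-a\,dt+\sqrt{2\kappa}\,dB^0,\qquad
d(Y,Z)=-av(S,Y,Z)\,dt+\sqrt2\,d(B^1,B^2),
\]
where the $B^i$ are independent Brownian motions. Kill it when $S$ reaches
$0$, and let $h$ be the expected integral of $q$ along the killed path. If
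$h$ is bounded, then it is a classical solution of $\calA h=q$. We will
show that from any starting point $(s,y,z)$ in the layer
$\{s>0,\ |d|\le2\}$, with probability at least an absolute $p>0$, the
killed path does not visit this layer after time $8\ell$. The strong Markov
property then gives $h\le8\ell/p$.

By symmetry we can assume $z\ge0$. Use the coordinates $\Sigma\equiv-S$ and
$X\equiv(Y,\,Z-R+(1+\eps)S)$. Wherever $v=v^+$, they satisfy
\begin{equation} \label{2.4}
d\Sigma=a\,dt+dN^0,\qquad dX=aw(\Sigma,X)\,dt+dN,
\end{equation}
with $N^0\equiv-\sqrt{2\kappa}B^0$ and
$N\equiv\sqrt2(B^1,B^2+(1+\eps)\sqrt\kappa B^0)$. Pick
$(\sigma_0,y_0)\in\ell\bbZ^2$ with $0\le\sigma_0+s<\ell$ and
$|y-y_0|\le\ell$. Let $\gamma$ be the corresponding curve, and put
$\sigma_1\equiv\sigma_0+\ell$ and
$t_0\equiv(\sigma_1+s)/a\in[2\ell,8\ell]$. Then $\Sigma_{t_0}$ has mean
$\sigma_1$, and $|X_0-\gamma(\sigma_1)|\le5\ell$. The drift of $(Y,Z)$ is
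bounded by $C_0$. So by Girsanov's theorem, with probability at least some
$2p>0$ that depends only on $\ell$, the path (if we do not kill it)
satisfies
\[
|\Sigma_{t_0}-\sigma_1|\le1\qquad\text{and}\qquad
|X_{t_0}-\gamma(\sigma_1)|\le1.
\]
If it was killed before $t_0$, there is nothing more to prove. Otherwise
restart the clock at $t_0$, and consider the solution of \eqref{2.4} from
then on.

Let $\varrho(t)\equiv(\ell+t)^{2/3}$. If $\ell$ is large, then with
probability at least $\frac12$ we have $|N^0_t|+|N_t|\le\varrho(t)$ for all
$t\ge0$. On this event $|\Sigma_t-\sigma_1-at|\le2\varrho(t)$. For large
$\ell$, every $\xi$ with $|\xi-\sigma_1-at|\le2\varrho(t)$ satisfies
\begin{equation} \label{2.5}
\tfrac15(\ell+t)\le\xi-\sigma_0\le2(\ell+t).
\end{equation}
As long as $(\Sigma,X)$ stays in the tube \eqref{2.2}, we have
\begin{align*}
X_t-\gamma(\Sigma_t)={}&X_0-\gamma(\sigma_1)+N_t
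+\gamma(\sigma_1+at)-\gamma(\Sigma_t)\\
&+a\int_0^t\big[\gamma'(\Sigma_r)-\gamma'(\sigma_1+ar)\big]dr .
\end{align*}
The integrand is at most the integral of $|\gamma''|$ over the interval
with center $\sigma_1+ar$ and radius $2\varrho(r)$. By Fubini's theorem and
\eqref{2.5}, the last term is thus at most
$4\varrho(t)\int_{\sigma_0+1}^{\sigma_0+2(\ell+t)}|\gamma''|$. Now
\eqref{2.1} gives
\[
|X_t-\gamma(\Sigma_t)|\le C(\ell+t)^{2/3}\log(\ell+t)
<\tfrac14\big(\tfrac15(\ell+t)\big)^{3/4}
\]
for large $\ell$, because $C$ does not depend on $\ell$. By \eqref{2.5},
the solution of \eqref{2.4} therefore never leaves the tube.

In the tube $S\le-\sigma_0\le s\le(R+2)/\eps$ and
$Z\ge R-\eps S+\ell>0$. By \eqref{2.3}, the solution of \eqref{2.4} agrees
with our path until the latter is killed. Since $d\le-\ell$ in the tube,
the path does not return to the layer.
\end{proof}

The last lemma is for the lower bounds. We use the standard facts about
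sets of finite perimeter, for which see \cite{AFP}. For a bounded set
$K\subset\bbR^n$ of finite perimeter and $r>0$, let
\begin{equation} \label{2.6}
I(r)\equiv\min_{K'\subseteq K}\Big\{\Per(K')+\frac{|K\setminus K'|}r\Big\},
\qquad J(r)\equiv I(r)-I(2r).
\end{equation}
The minimum exists by compactness. Roughly speaking, $I(r)$ is the
perimeter of $K$ seen at resolution $r$, and $J(r)$ measures the features
of $K$ that have size $r$. For a cube $Q$, let $mQ$ be its concentric
dilate by the factor $m$.

\begin{lemma} \label{L.2.4}
There are $c,C>0$, depending only on $n\ge2$, such that the following hold.
\begin{enumerate}
\item[(i)] $I$ is non-increasing, and
\[
c\min\{|K|^{(n-1)/n},|K|/r\}\le I(r)\le\min\{\Per(K),|K|/r\}.
\]
\item[(ii)] There is an open set $U$ with $\Per(K;U)\ge I(r)-18J(r)$, such
that $|K\cap B(y,\frac38r)|\ge cr^n$ for all $y\in U$.
\item[(iii)] Let $H\subset\bbR^n$ be measurable, $\del>0$, and $k\ge1$. Let
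$\mathcal N$ be the number of cubes $Q$ of the grid $r\bbZ^n$ for which
$|3Q\setminus K|\ge\frac12r^n$ and $|3Q\cap(K\cup H)|\ge\frac\del2r^n$.
Then
\[
\mathcal Nr^{n-1}\le C\Big(I(r)+k^nJ(r)+\frac{J(r/k)}{\del k}
+\frac{|H|}{\del r}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The upper bound follows by taking $K'=K$ or $K'=\emptyset$. The lower
bound follows from the isoperimetric inequality, because either $|K'|$ or
$|K\setminus K'|$ is at least $|K|/2$.

Let $K_r$ be a minimizer in \eqref{2.6}, and let $\bar K_r$ be the support
of the measure $\chi_{K_r}dx$. Using $K_r$ as a competitor for $I(2r)$, we
get
\begin{equation} \label{2.7}
|K\setminus K_r|\le2rJ(r).
\end{equation}
We also have the usual density estimate
\begin{equation} \label{2.8}
m(s)\equiv|K_r\cap B(x,s)|\ge cs^n\qquad
\text{for $x\in\bar K_r$ and $0<s\le r$.}
\end{equation}
Indeed, comparison of $K_r$ with $K_r\setminus B(x,s)$ gives
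$\Per(K_r;B(x,s))\le m'(s)+m(s)/r$ for a.e.\ $s$. With
$\omega\equiv|B(0,1)|^{1/n}$, the isoperimetric inequality yields
$n\omega m^{(n-1)/n}\le2m'+m/r$, while $m/r\le\omega m^{(n-1)/n}$ for
$s\le r$. Since $m>0$ and $n\ge2$, integration proves \eqref{2.8}.

(ii) Let $U\equiv\{\dist(\cdot,\bar K_r)<r/8\}$, which is empty if
$\bar K_r$ is. The second claim follows from \eqref{2.8}. Let
$\zeta\equiv(1-8\dist(\cdot,\bar K_r)/r)_+$. The total variation of
$\zeta\chi_K$ is at most $\Per(K;U)+8|K\setminus K_r|/r$. By the coarea
formula, the same bound holds for the perimeter of $K\cap\{\zeta>s\}$ for
some $s\in(0,1)$. This set contains $K_r$ up to a null set. Hence
$I(r)\le\Per(K;U)+9|K\setminus K_r|/r$, and we conclude by \eqref{2.7}.

(iii) We sort the cubes into three classes. If $\bar K_r$ meets $5Q$, then
both $K_r$ and its complement have measure at least $cr^n$ in $7Q$. The
relative isoperimetric inequality gives $\Per(K_r;7Q)\ge cr^{n-1}$, so
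there are at most $CI(r)r^{1-n}$ such cubes.

If $\bar K_r$ misses $5Q$ but $\bar K_{r/k}$ meets $3Q$, then
$|5Q\cap(K\setminus K_r)|\ge c(r/k)^n$ by \eqref{2.8}. By \eqref{2.7},
there are at most $Ck^nJ(r)r^{1-n}$ such cubes.

For the remaining cubes $\bar K_{r/k}$ misses $3Q$, so
$(K\setminus K_{r/k})\cup H$ has measure at least $\frac\del2r^n$ in $3Q$.
By \eqref{2.7}, their number is at most
$C(rk^{-1}J(r/k)+|H|)/(\del r^n)$.
\end{proof}

\section{Proofs of the main results} \label{S3}

We will use three standard facts. First, if $T$ solves \eqref{1.1} and
$k>0$, then
\begin{equation} \label{3.1}
T(t/k^2,x/k)\ \text{ solves \eqref{1.1} with flow }\
k^{-1}u(t/k^2,x/k)\ \text{ and reaction }\ k^{-2}f.
\end{equation}
Second, let $f(T)\le MT$ and $\|u\|_\infty\le A$, and let $T_0$ be supported
in $B(0,L)$ with $L\ge1$. Comparison with $e^{L+(A+1+M)t-x\cdot e}$ for all
unit vectors $e$ gives
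\begin{equation} \label{3.2}
T(t,x)\le e^{L+(A+1+M)t-|x|},\qquad
\|T(t,\cdot)\|_1\le C\big(L+(A+1+M)t\big)^n.
\end{equation}
Third, Nash's argument \cite{Nash} shows that for any flow, the bounded
solutions of \eqref{1.2} satisfy
\begin{equation} \label{3.3}
\|\Phi(t,\cdot)\|_\infty\le C(n)\,t^{-n/2}\|\Phi(0,\cdot)\|_1 .
\end{equation}

We begin with the effect of a single sweep. Let
\[
g(\del)\equiv\sup_{0<T\le\del}\frac{f(T)}T,\qquad
\lambda\equiv\frac1{200C_0},\qquad C_1\equiv10+5C_h .
\]

\begin{theorem} \label{T.3.1}
Let $0<\eps\le\frac1{20}$ and $a\in[\frac14,\frac12]$, and let $f$ be a
reaction with $f(T)\le\min\{\eps^2,T/200\}$. Let $T_0$ be supported in
$B(0,L)$, let $s_0\ge L$, and put
\[
R\equiv2\lambda^{-1}(s_0+\eps^{-1}),\qquad t_1\equiv200R/\eps .
\]
Assume that $v(s_0+\cdot,\cdot,\cdot)$ is an $(\eps,R)$-sweep, and that $u$
is either $a(1,v(x_1,x_2,x_3),0,\dots,0)$ or $a(v(at,x_1,x_2),0,\dots,0)$.
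If $g(2C_1\eps)t_1\le\log2$, then $T(t_1,\cdot)\le2C_1\eps$.
\end{theorem}

\begin{proof}
For the steady flow let $(s,y,z)\equiv(x_1,x_2,x_3)$ and $\kappa\equiv1$.
For the other one let $(s,y,z)\equiv(at,x_1,x_2)$ and $\kappa\equiv0$. In
both cases, the operator $\partial_t+u\cdot\nabla-\Delta$ acts on functions
of $(s,y,z)$ as the operator $\calA$ from Lemma~\ref{L.2.3}. Since
\[
\frac a8-a\lambda C_0-\frac1{64}-\lambda^2-\frac1{200}\ge\frac1{200},
\]
the functions $\exp(L+s/8\pm\lambda z-\kappa t/200)$ are supersolutions of
\eqref{1.1}. They dominate $T_0$, and so
\begin{equation} \label{3.4}
T\le\exp\big(L+s/8-\lambda|z|-\kappa t/200\big).
\end{equation}
In particular, $T\le e^{-1/\eps}\le\eps$ when $s=s_0$ and
$|z|\ge R-\eps^{-1}$.

On $\{s>s_0\}$ let $d\equiv R-\eps(s-s_0)-|z|$, and let $h$ be the function
from Lemma~\ref{L.2.3}, shifted by $s_0$. Define the non-decreasing
$C^{1,1}$ function
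\[
\varphi(d)\equiv\begin{cases}
0,&d\le-1,\\
\eps(1+d)^2,&-1\le d\le0,\\
\eps+1-(1-\eps d)^2,&0\le d\le\eps^{-1},\\
\eps+1,&d\ge\eps^{-1}.
\end{cases}
\]
By \eqref{2.3}, $v=0$ wherever $\varphi'(d)\ne0$, and the corner of
$\varphi(d)$ at $z=0$ is concave. Hence, in the sense of distributions,
\[
\calA[\varphi(d)]\ge-a\eps\varphi'(d)-(1+\kappa\eps^2)\varphi''(d).
\]
The right side is at least $\eps^2$ for $0<d<\eps^{-1}$, at least $-5\eps$
for $-1<d<0$, and zero elsewhere. Therefore
$W\equiv\eps+\varphi(d)+5\eps h$ satisfies
\[
\calA W\ge\eps^2\chi_{\{0<d<1/\eps\}},\qquad
W\le C_1\eps\ \text{ for }d\le0,\qquad W>1\ \text{ for }d\ge\eps^{-1}.
\]

Let $g_1\equiv g(2C_1\eps)$. We claim that $e^{g_1t}W$ is a supersolution
of \eqref{1.1} on $\{s>s_0,\ t\le t_1\}$. Indeed, where $d\le0$ we have
$e^{g_1t}W\le2C_1\eps$, and so $f(e^{g_1t}W)\le g_1e^{g_1t}W$. Where
$0<d<\eps^{-1}$ we use $f\le\eps^2$, and where $d\ge\eps^{-1}$ we have
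$f(e^{g_1t}W)=0$.

At $s=s_0$ we have $T\le\eps+\varphi(d)$ by the line after \eqref{3.4}, and
for the steady flow $T_0=0$ on $\{s>s_0\}$. The comparison principle now
gives $T\le e^{g_1t}W$ on $\{s>s_0,\ t\le t_1\}$. Thus $T\le2C_1\eps$ when
$s\ge s_0+R/\eps$ and $t\le t_1$.

If $\kappa=0$, this finishes the proof because $at_1\ge s_0+R/\eps$. If
$\kappa=1$, then for $s\le s_0+R/\eps$ and $t=t_1$ the exponent in
\eqref{3.4} is at most $\frac98s_0-\frac78R/\eps\le-1/\eps$. So $T\le\eps$
there as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.1.1}]
We run sweeps of all scales one after another. Let $(k_m,\eps_m)_{m\ge1}$
be a sequence in which every pair $(2^i,2^{-j})$ with $i,j\in\bbZ$ and
$j\ge5$ occurs infinitely often, and no other pairs occur. Let
$s_1\equiv1$, and recursively
\[
R_m\equiv2\lambda^{-1}(k_ms_m+\eps_m^{-1}),\qquad
s_{m+1}\equiv s_m+\frac{R_m+2}{k_m\eps_m}+2 .
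\]
Choose $\zeta_m\in C_c^\infty(s_m-1,s_{m+1}-1)$ with values in $[0,1]$ and
equal to $1$ on $[s_m,s_{m+1}-2]$. Define
\[
v(s,y,z)\equiv\sum_{m\ge1}\zeta_m(s)\,
V_{\eps_m,R_m}\big(k_m(s-s_m),\,k_my,\,k_mz\big).
\]
The terms have disjoint supports and $s_m\to\infty$. So $v$ is smooth,
divergence-free in $(y,z)$, and bounded by $C_0$.

Let $A\ge2C_1\theta^{-1}\|f\|_\infty^{1/2}$. Choose powers of two $\eps$
and $k$ with $\theta/4<C_1\eps\le\theta/2$ and
$a\equiv A/k\in[\frac14,\frac12]$. The reaction $\tilde f\equiv k^{-2}f$
vanishes on $[0,\theta]\supseteq[0,2C_1\eps]$ and satisfies
\[
\tilde f(T)\le\frac{\|f\|_\infty}{4A^2}\le\eps^2,\qquad
\tilde f(T)\le\frac{\eps^2T}\theta\le\frac T{200}.
\]
Given $T_0$ supported in $B(0,L)$, pick $m$ with $(k_m,\eps_m)=(k,\eps)$
and $s_m\ge L$. After the scaling \eqref{3.1}, Theorem~\ref{T.3.1} applies
to either flow, with $s_0=ks_m$ and $R=R_m$. It shows that $T\le\theta$
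everywhere at some time. From then on $T$ solves \eqref{1.2} by the maximum
principle, and it quenches by \eqref{3.2} and \eqref{3.3}.

If $f$ and $A$ are given, we may let $(k_m,\eps_m)\equiv(k,\eps)$ for all
$m$. This gives the flow in Remark~2 after the theorem.
\end{proof}

We now turn to survival. The next theorem says that if the reaction is
active down to temperatures of order $1/A$, then no flow of speed $A$ can
quench a large flame.

\begin{theorem} \label{T.3.2}
Let $n\ge2$, and let $f$ be a reaction with $f(T)\le MT$ and $f\ge\nu>0$ on
$[\frac12,\frac34]$. There are $\del_0,C_*>0$, depending only on $n,M,\nu$,
such that the following holds. Let $A\ge1$ and $0<\del\le\del_0/A$. Assume
that $\mu\equiv\min_{[\del/2,3/4]}f>0$ and
\begin{equation} \label{3.5}
L\ge\mu^{-1}\del^{-C_*\Lambda},\qquad\text{where}\quad
\Lambda\equiv1+A\del^{1/(2n+2)}.
\end{equation}
Then for every flow with $\|u\|_\infty\le A$, the solution of \eqref{1.1}
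with $T_0=\chi_{B(0,L)}$ satisfies
\[
\big|\{T(t,\cdot)>\del/2\}\big|\ge\del^{3n/2}(L+\del^3t)^n
\qquad\text{for all }t\ge0.
\]
\end{theorem}

\begin{proof}
The constants $c,C,c_0$ depend only on $n,M,\nu$, and $\del_0$ is taken
small in terms of them. The function $E\equiv T-T^2/4\in[\frac34T,T]$
solves
\begin{equation} \label{3.6}
E_t+\nabla\cdot(uE)-\Delta E=P\equiv\Big(1-\frac T2\Big)f(T)
+\frac{|\nabla T|^2}2\ge\sqrt{f(T)}\,|\nabla T| .
\end{equation}
Let $\calP(t)\equiv\int P\,dx$. Integrating \eqref{3.6} against wider and
wider cutoffs and using \eqref{3.2}, we obtain
\begin{equation} \label{3.7}
\int_0^t\calP\le\|T(t,\cdot)\|_1\le C(L+t/\del)^n .
\end{equation}

For any function $G$, let $G_r(x)$ be its average over the cube
$x+[-\frac r2,\frac r2]^n$. Let $\Psi$ be the convex $C^1$ function with
$\Psi=0$ on $[0,\del]$ and $\Psi''=\del^{-1}\chi_{(\del,2\del)}$, so that
$\Psi'=1$ on $[2\del,\infty)$. Define
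\[
F_r(t)\equiv\int\Psi(E_r)\,dx,\qquad
\Omega_r\equiv\{x:\del<E_r(t,x)<2\del\}.
\]
Thus $F_r$ measures the heat that is not yet diluted at scale $r$. By
\eqref{3.2} the integrand has compact support, and \eqref{3.6} gives
\[
F_r'=\int P\,(\Psi'(E_r))_r\,dx
+\frac1\del\int_{\Omega_r}\nabla E_r\cdot\big((uE)_r-\nabla E_r\big)dx .
\]
Let $r\ge1/\del$. On $\Omega_r$ we have $|(uE)_r|\le2A\del$ and
$|\nabla E_r|\le\sqrt n/r\le\sqrt n\,\del$, so
\begin{equation} \label{3.8}
F_r'\ge\int P\,(\Psi'(E_r))_r\,dx-CA\int_{\Omega_r}|\nabla E_r|\,dx .
\end{equation}

Fix $t>0$. For $s\in(\frac12,\frac34)$ let $K^s\equiv\{T>s\}$, and let
$H\equiv\{\del/2<T\le\frac34\}$. The sets $K^s$ are bounded, and a.e.\ one
has finite perimeter. From now on, $I(r)$, $J(r)$, and $\Pi$ denote the
averages over $s\in(\frac12,\frac34)$ of the quantities \eqref{2.6} for
$K^s$ and of $\Per(K^s)$. (These are measurable in $s$, since the minimum
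in \eqref{2.6} less $|K|/r$ is monotone in $K$.) By the coarea formula and
\eqref{3.6},
\begin{equation} \label{3.9}
\Pi\le C\calP,\qquad|H|\le2\calP/\mu .
\end{equation}
\smallskip

\emph{Step 1. The gain.} Let $U^s$ be the set from Lemma~\ref{L.2.4}(ii)
for $K^s$, and let $y\in U^s$. If $x\in y+[-\frac r8,\frac r8]^n$, then the
cube of side $r$ centered at $x$ contains $B(y,\frac38r)$. Since
$E\ge\frac38$ on $K^s$, we get $E_r(x)\ge c\ge2\del$. Hence
$(\Psi'(E_r))_r\ge4^{-n}$ on $U^s$. The coarea formula and \eqref{3.6} now
give
\begin{equation} \label{3.10}
\int P\,(\Psi'(E_r))_r\,dx\ge c\int_{1/2}^{3/4}\Per(K^s;U^s)\,ds
\ge2c_0I(r)-CJ(r).
\end{equation}
\smallskip

\emph{Step 2. The loss.} On a line parallel to a coordinate axis, $E_r$ is
the moving average, over intervals of length $r$, of a function $G\ge0$.
Its derivative at $\xi$ is $(G(\xi+\frac r2)-G(\xi-\frac r2))/r$. So for
$\xi_1\le\xi_2\le\xi_1+r$,
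\[
\int_{\xi_1}^{\xi_2}|E_r'|
\le\frac1r\int_{\xi_1+r/2}^{\xi_2+r/2}G+\frac1r\int_{\xi_1-r/2}^{\xi_2-r/2}G
\le E_r(\xi_2)+E_r(\xi_1).
\]
Let $Q$ be a cube of the grid $r\bbZ^n$. On each such line, take for
$\xi_1,\xi_2$ the infimum and supremum of its intersection with
$Q\cap\Omega_r$. This shows that
\[
\int_{Q\cap\Omega_r}|\nabla E_r|\,dx\le4n\del r^{n-1}.
\]
We have $\frac38\chi_{K^s}\le E\le\frac\del2+\chi_{K^s\cup H}$. Therefore
each $Q$ that meets $\Omega_r$ is among the cubes counted in
Lemma~\ref{L.2.4}(iii) for $K^s$. Let $k$ be a power of two in
$[\del^{-1/(n+1)},2\del^{-1/(n+1)}]$, so that $\del k^n\le C/k$. Averaging
over $s$, we find
\[
\int_{\Omega_r}|\nabla E_r|\,dx
\le C\Big(\del I(r)+\frac{J(r)+J(r/k)}k+\frac{|H|}r\Big).
\]
Since $A\del\le\del_0$, this together with \eqref{3.8} and \eqref{3.10}
yields
\begin{equation} \label{3.11}
F_r'\ge c_0I(r)-C\Lambda J(r)-\frac{CA}kJ(r/k)-\frac{CA}r|H| .
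\end{equation}
\smallskip

\emph{Step 3. Summation over scales.} Let $\rho\equiv(\mu\del)^{-1}$. As
$\mu\le M\del/2\le1$, we have $\rho\ge1/\del$. With $r_j\equiv2^j\rho$ and
$\alpha\in(0,\frac12]$ to be chosen, let
\[
F\equiv\sum_{j\ge0}r_j^\alpha F_{r_j},\qquad
S\equiv\sum_{j\ge0}r_j^\alpha I(r_j).
\]
On bounded time intervals the first sum has finitely many non-zero terms.
The second converges by Lemma~\ref{L.2.4}(i). Because $I\le\Pi$ and
$1-2^{-\alpha}\le\alpha$, summation by parts gives
\[
\sum_{j\ge0}r_j^\alpha J(r_j)\le\rho^\alpha\Pi+\alpha S,\qquad
\sum_{j\ge0}r_j^\alpha J(r_j/k)\le k^\alpha(2\rho^\alpha\Pi+\alpha S).
\]
Also $Ak^{\alpha-1}\le Ak^{-1/2}\le\Lambda$. Hence \eqref{3.11} implies
\[
F'\ge(c_0-C\Lambda\alpha)S-C\Lambda\rho^\alpha\Pi-CA\rho^{\alpha-1}|H| .
\]
We fix $\alpha\equiv c/\Lambda$, with $c$ so small that the first
coefficient is at least $c_0/2$. Using \eqref{3.9} and
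$\Lambda\le2A\le2\del_0/\del$, we get
\begin{equation} \label{3.12}
F'+\del^{-1}\rho^\alpha\calP\ge\frac{c_0}2S+\rho^{\alpha-1}|H| .
\end{equation}

Define $R(t)$ by $R^n\equiv|\{T>\del/2\}|$, and suppose $R\ge\rho$. If
$|H|\ge R^n/2$, the last term in \eqref{3.12} is at least
$\frac12R^{n-1+\alpha}$. Otherwise $|K^s|\ge R^n/2$ for all $s$, and
Lemma~\ref{L.2.4}(i) with $r_j\in(R/2,R]$ gives $S\ge cR^{n-1+\alpha}$.
Thus
\begin{equation} \label{3.13}
F'+\del^{-1}\rho^\alpha\calP\ge cR^{n-1+\alpha}
\qquad\text{whenever }R\ge\rho .
\end{equation}
On the other hand, $E\le\frac\del2+\chi_{\{T>\del/2\}}$ shows that
$F_r\le R^n$ for all $r$, and that $F_r=0$ when $r^n\ge2R^n/\del$.
Therefore
\begin{equation} \label{3.14}
F\le C\alpha^{-1}\del^{-\alpha/n}R^{n+\alpha}\le\del^{-2}R^{n+\alpha}.
\end{equation}
\smallskip

\emph{Step 4. Conclusion.} If $C_*$ is large, then \eqref{3.5} implies
\begin{equation} \label{3.15}
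L>\rho\,\del^{-(4n+3)/\alpha}.
\end{equation}
Let $Y(t)\equiv\del(L+\del^3t)^{n+\alpha}$. There is $j\ge0$ with
$L/2<\sqrt n\,r_j\le L$, and for it $E_{r_j}(0,\cdot)=\frac34$ on
$B(0,L/2)$. So $F(0)\ge cL^{n+\alpha}\ge2Y(0)$.

Suppose that $F\ge Y$ on $[0,t]$. On this interval \eqref{3.14} gives
$R^{n+\alpha}\ge\del^2Y$. In particular,
\begin{equation} \label{3.16}
R(\tau)\ge\del^{3/2}(L+\del^3\tau)\ge\rho\qquad\text{for }\tau\in[0,t],
\end{equation}
and $cR^{n-1+\alpha}\ge c\del^3(L+\del^3\tau)^{n-1+\alpha}\ge2Y'$. We
integrate \eqref{3.13} and use \eqref{3.7} in the form
$\int_0^t\calP\le\del^{-4n-1}(L+\del^3t)^n$. With \eqref{3.15}, this gives
\[
F(t)\ge2Y(t)-\del^{-4n-2}\rho^\alpha(L+\del^3t)^n
\ge\big(2-\del^{-4n-3}(\rho/L)^\alpha\big)Y(t)>Y(t).
\]
Since $F$ is continuous, $F>Y$ for all time. So \eqref{3.16} holds for all
$\tau\ge0$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.1.2}]
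Let $M\equiv\sup f(T)/T$. Constants may now depend on $f$ and $n$.

(i) The case $\theta>0$ follows from Theorem~\ref{T.1.1}. If $\theta=0$,
then for each $A\ge1$ we can apply Theorem~\ref{T.3.2} with
$\del\equiv\del_0/A$. It shows that $A_*(L)\ge A$ for all large $L$.

(ii), (iii) We first prove the lower bounds. In (ii), let $A$ be large and
$\del\equiv\del_0/A$. Then $\mu\ge e^{-2c_1/\del}$, and
$\Lambda\log(1/\del)\le CA^{1-1/(2n+2)}\log A\le CA$. So \eqref{3.5} holds
when $L\ge e^{CA}$, which gives $A_*(L)\ge c\log L$. In (iii), let
$\del\equiv\del_0A^{-2n-2}$. Then $\Lambda\le2$ and $\mu\ge c\del^p$, so
for large $A$ condition \eqref{3.5} holds when $L\ge A^C$. This gives
$A_*(L)\ge L^c$.

For the upper bounds, let $L\ge1$ and $\del\in(0,1)$, and put
\[
G(\del)\equiv\sup_{0<T\le2\del}\frac{f(T)}{T^4}.
\]
We claim that there are $c,C>0$ such that
\begin{equation} \label{3.17}
A_*(L)\le C/\del\qquad\text{whenever}\qquad G(\del)L^2\le c .
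\end{equation}
Let $\eps\equiv\del/(2C_1)$ and $k\equiv\sqrt M/\eps$, so that
$k^{-2}f(T)\le\eps^2T\le\min\{\eps^2,T/200\}$. After the scaling
\eqref{3.1}, we apply Theorem~\ref{T.3.1} with $a\equiv\frac14$,
$s_0\equiv kL$, and $v(s,\cdot,\cdot)\equiv V_{\eps,R}(s-s_0,\cdot,\cdot)$.
We use the steady flow if $n\ge3$. In the original variables the flow has
speed at most $C/\del$, and $t_1$ becomes $t_*\equiv t_1/k^2\le CL$. The
hypothesis $g(\del)t_*\le\log2$ holds because $g(\del)\le G(\del)\del^3$.
Hence $T(t_*,\cdot)\le\del$, and $\|T(t_*,\cdot)\|_1\le C(L/\del)^n$ by
\eqref{3.2}.

We finish with the supersolution of Meier \cite{Me}, as in \cite{Z1}. Let
$\Phi$ solve \eqref{1.2} for $t\ge t_*$, with
$\Phi(t_*,\cdot)=T(t_*,\cdot)$. By \eqref{3.3} and the maximum principle,
\[
\|\Phi(t,\cdot)\|_\infty\le\min\{\del,\ C(L/\del)^n(t-t_*)^{-n/2}\}.
\]
Consequently,
\[
\int_{t_*}^\infty g(2\|\Phi(t,\cdot)\|_\infty)\,dt
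\le8G(\del)\int_{t_*}^\infty\|\Phi(t,\cdot)\|_\infty^3\,dt
\le CG(\del)L^2\del^{1-2/n}\le\log2
\]
if $c$ in \eqref{3.17} is small. Then
$\Phi\exp\big(\int_{t_*}^tg(2\|\Phi(\tau,\cdot)\|_\infty)\,d\tau\big)$ is a
supersolution of \eqref{1.1} and is at most $2\Phi$. So $T$ quenches, and
\eqref{3.17} is proved.

In (ii) we have $G(\del)\le e^{-c_2/(4\del)}$ for small $\del$, and we take
$\del\equiv c_2/(12\log L)$ in \eqref{3.17}. In (iii) we have
$G(\del)\le C\del^{p-4}$, and we take for $\del$ a small multiple of
$L^{-2/(p-4)}$.
\end{proof}

\end{document}
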